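\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bA}{\mathbb{A}}\nc{\bP}{\mathbb{P}}\nc{\bZ}{\mathbb{Z}}\nc{\bQ}{\mathbb{Q}}
\nc{\bF}{\mathbb{F}}\nc{\bJ}{\mathbb{J}}\nc{\Ga}{\mathbb{G}_a}\nc{\Gm}{\mathbb{G}_m}
\nc{\Ql}{\overline{\mathbb{Q}}_\ell}\nc{\kb}{\bar k}
\nc{\fg}{\mathfrak{g}}\nc{\fu}{\mathfrak{u}}\nc{\ft}{\mathfrak{t}}\nc{\fb}{\mathfrak{b}}
\nc{\fI}{\mathfrak{i}}\nc{\fn}{\mathfrak{n}}\nc{\fz}{\mathfrak{z}}\nc{\fs}{\mathfrak{s}}
\nc{\fk}{\mathfrak{k}}\nc{\fh}{\mathfrak{h}}
\nc{\cA}{\mathcal{A}}\nc{\cB}{\mathcal{B}}\nc{\cD}{\mathcal{D}}\nc{\cE}{\mathcal{E}}
\nc{\cF}{\mathcal{F}}\nc{\cG}{\mathcal{G}}\nc{\cI}{\mathcal{I}}\nc{\cL}{\mathcal{L}}
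\nc{\cO}{\mathcal{O}}\nc{\sR}{\mathsf{R}}\nc{\bT}{\mathbf{T}}
\nc{\hG}{\widehat{G}}\nc{\crho}{\check{\rho}}
\nc{\Ai}{\mathrm{Ai}}\nc{\Bun}{\mathrm{Bun}}\nc{\Ad}{\mathrm{Ad}}\nc{\ad}{\mathrm{ad}}
\nc{\der}{\mathrm{der}}\nc{\Ht}{\mathrm{ht}}\nc{\Lie}{\mathrm{Lie}}\nc{\Rep}{\mathrm{Rep}}
\nc{\GL}{\mathrm{GL}}\nc{\IC}{\mathrm{IC}}\nc{\ic}{\mathrm{ic}}\nc{\Sw}{\mathrm{Sw}}
\nc{\Hom}{\mathrm{Hom}}\nc{\End}{\mathrm{End}}\nc{\St}{\mathrm{St}}

\begin{document}
\title{Airy sheaves for reductive groups in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakob, Kamgarpour and Yi obtained Airy local systems for a split reductive group as eigenvalues of rigid Hecke eigensheaves, assuming that the characteristic exceeds the Coxeter number. We remove this assumption, at bad and torsion primes as well. The level group is built over the integers from an integral form of Kostant's conjugacy theorem. We also prove their conjecture on the Swan conductor, inertia invariants and cohomological rigidity in every characteristic. For $\GL_n$ the construction yields all classical Airy sheaves.
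\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Over a finite field $k$ of characteristic $p$, the role of the Airy function is played by the sums $\sum_y\psi(y^3+xy)$, where $\psi$ is an additive character. Katz \cite{Katz} studied the local systems behind these sums and their analogues of higher degree. \v{S}uch \cite{Such} considered, more generally, the Fourier transform of any rank one $\ell$-adic local system on $\bA^1$ with Swan conductor $n+1$. We call these the \emph{classical Airy sheaves}. They have rank $n$, their slopes at $\infty$ are all $1+1/n$, and they exist for every $p$.

\subsubsection{Airy sheaves for reductive groups}
Let $G$ be a split connected reductive group over $k$ with almost simple derived group. Let $r$ be its semisimple rank, $h$ its Coxeter number and $\hG$ its dual group over $\Ql$, where $\ell\ne p$. For $p>h$, Jakob, Kamgarpour and Yi \cite{JKY} defined an automorphic datum $(J,\chi)$ on $\bP^1$ of depth $1+1/h$ at $\infty$. They proved that it is rigid and, by the method of \cite{HNY,Yun}, obtained a $\hG$-local system on $\bA^1$. They conjectured that its adjoint representation has Swan conductor $r(h+1)$ and no inertia invariants \cite[\S6.3]{JKY}. They also posed the problem of carrying out the construction in small characteristic, whenever the datum can be defined.

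\subsubsection{Subsequent work}
Yi \cite{Yi} identified the de Rham version of the eigenvalue with an Airy connection. Using this and $p$-adic companions, Xu and Yi \cite{XY} proved the conjecture for $p>h$. Cotner and Feng \cite{CF} computed the inertial Langlands parameters of Yu's supercuspidal representations. All these descriptions of the local monodromy go through a tamely ramified torus, which is not available when $p$ divides $h$.

\subsection{Overview of the main results}
We define Airy automorphic data $(J,\chi)$ for every $G$ and every $p$ (Definition~\ref{d:datum}). For $p>h$ they include the data of \cite{JKY}. Let $I(j)$ be the Moy--Prasad subgroups of the Iwahori subgroup at $\infty$, and let $\Bun$ be the stack of $G$-bundles on $\bP^1$ with $I(h+2)$-level structure. Its components are indexed by $\Omega=X^*(Z\hG)$.

\begin{thm}\label{t:main}
Let $k$ be any finite field and let $(J,\chi)$ be an Airy automorphic datum over $k$.
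\begin{enumerate}
\item[(i)] For each $\omega\in\Omega$, the corresponding component of $\Bun_{\kb}$ carries exactly one irreducible $(J,\chi)$-equivariant perverse sheaf $\cA_\omega$.
\item[(ii)] The sum $\cA=\bigoplus_\omega\cA_\omega$ has the structure of a Hecke eigensheaf.
\item[(iii)] Its eigenvalue descends to a $\hG$-local system $\Ai$ on $\bA^1_k$ such that $\Ai_V$ is pure of weight zero, hence geometrically semisimple, for every $V\in\Rep(\hG)$.
\end{enumerate}
\end{thm}

The conjecture of \cite{JKY} holds in the same generality. Write $\cI_\infty$ for the inertia group at $\infty$.

\begin{thm}\label{t:swan}
Suppose that $V^{\hG}=0$ and that every nonzero weight of $V$ is a root of $\hG$. Then
\[
H^*_c(\bA^1_{\kb},\Ai_V)=0,\qquad V^{\cI_\infty}=0,\qquad \Sw_\infty(\Ai_V)=\dim V .
\]
In particular $\widehat{\fg}^{\der}$ has Swan conductor $r(h+1)$ and no inertia invariants, and $\Ai$ is cohomologically rigid.
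\end{thm}

For $\GL_n$, the data of \cite{JKY} give only part of Katz's family. The present family is complete.

\begin{thm}\label{t:all}\mbox{}
\begin{enumerate}
\item[(i)] Let $\Pi$ be a cuspidal automorphic representation of $G$ over $k(\bP^1)$, unramified on $\bA^1$, such that $\Pi_\infty$ contains a generic character of $I(h+1)$ (see \S\ref{ss:notation}). Then, up to a constant central twist, the Satake parameters of $\Pi$ are the Frobenius classes of $\Ai$ for some Airy automorphic datum over $k$.
\item[(ii)] For $G=\GL_n$ and the standard representation $\St$, the sheaves $\Ai_{\St}$ are, up to constant twist, exactly the classical Airy sheaves of rank $n$.
\end{enumerate}
\end{thm}

\subsection{Outline of the approach}
In \cite{JKY} the group $J$ is built from the centralizer of a linear form on the loop algebra. At torsion primes the stabilizer of this form can be too large (Remark~\ref{r:compare}). In Section~\ref{s:datum} we use the closure over $\bZ$ of the stabilizer in characteristic zero, and we prove that it is smooth. The main tool is Lemma~\ref{l:kostant}, which holds at all primes. Away from torsion primes, Kostant sections were studied in \cite{Riche,BC}. The idea of working over $\bZ$ with centralizers inside a Borel subgroup appears in \cite{YZ}.

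Section~\ref{s:rigidity} proves rigidity by an induction on leading terms, modelled on \cite[\S4]{JKY}.

In Section~\ref{s:vanishing} we show directly that, for $V$ as in Theorem~\ref{t:swan}, the Hecke operators at the points of $\bA^1(k)$ sum to zero. Together with purity this gives Theorem~\ref{t:swan} without any description of wild inertia.

Section~\ref{s:hecke} constructs the eigensheaf. Rigidity gives a monoidal functor from representations to local systems, and one must show that this functor is symmetric. We prove this for large $p$ and then specialize to every $p$. Section~\ref{s:gln} proves Theorem~\ref{t:all}.

\subsection{Open problems}
For $p\le h$ we do not determine the individual slopes of $\Ai$ or its monodromy group for general $G$, and we do not prove physical rigidity. For larger $p$, results on these questions are in \cite{XY}.

\section{The Airy automorphic datum}\label{s:datum}

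\subsection{Notation and setup}\label{ss:notation}

\subsubsection{The group}
We extend $G$ to a split group over $\bZ$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, a Chevalley basis $E_\alpha$, and root homomorphisms $x_\alpha$. Let $W$ be the Weyl group, $\Delta$ the set of simple roots, $\theta$ the highest root and $\crho$ half the sum of the positive coroots. Let $\fg(i)$ be the part of $\fg$ of height $i$, so that $\fg(0)=\ft$. The roots of height at least $j$ give $\fu_{\ge j}$ and $U_{\ge j}$. Groups act on linear forms by the coadjoint action.

\subsubsection{Loop groups}
Let $z$ be the coordinate on $\bA^1$, and put $t=z^{-1}$ and $F=k(\!(t)\!)$. Write $LG$ for the loop group at $\infty$, $L^-G$ for $G[z]$, and $G_1$ for the kernel of $G[\![t]\!]\to G$.

Give $t^n\fg(i)$ the degree $i+nh$. Let $\fg_j$ be the part of degree $j$ and let $\fI(j)=\prod_{i\ge j}\fg_i=\Lie\, I(j)$. Then $I(j)/I(j+1)=\fg_j$ for $j\ge1$, and
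\[
\fg_j=\fg(j)\oplus t\fg(j-h)\quad(1\le j<h),\qquad \fg_{h+1}=t\fg(1)\oplus t^2\fg(1-h).
\]
A linear form $\phi$ on $\fg_{h+1}$ is \emph{generic} if its values on $tE_\alpha$ $(\alpha\in\Delta)$ and on $t^2E_{-\theta}$ are units. A \emph{generic character} of $I(h+1)$ is $\psi\circ\phi$ with $\phi$ generic and $\psi\ne1$.

We identify $\Omega$, written additively, with the group of length zero elements of the extended affine Weyl group. Choose lifts $\dot\omega\in N_G(T)(\bZ[t,t^{-1}])$ with $\dot0=1$. They preserve each $\fg_j$ and each $I(j)$, and they permute the generic forms.

\subsection{Kostant's theorem over the integers}
Let $R$ be a ring. Let $f\in\fg^*(R)$ take unit values on the simple root vectors and vanish on $\fg(i)$ for $i\ne1$. The affine space $\Sigma=f+\fu^\perp$ is stable under $U$. Consider the maps
\begin{equation}\label{e:inj}
\fg(j)\to\fg(1-j)^*,\qquad X\mapsto f([X,\cdot\,]).
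\end{equation}
Over a $\bQ$-algebra they are injective for all $j\ge1$, and $U$ acts freely on $\Sigma$ \cite[\S1]{Ko78}.

\begin{lem}\label{l:kostant}\mbox{}
\begin{enumerate}
\item The map $U\times\ft^*\to\Sigma$, $(u,\lambda)\mapsto u(f+\lambda)$, is finite and faithfully flat.
\item If $R$ is any field and $2j>h$, then \eqref{e:inj} is injective.
\item Let $R$ be torsion-free. If $\eta,\eta'\in\Sigma(R)$ are conjugate under $G(R)$, then $\eta'=u\eta$ for a unique $u\in U(R)$.
\end{enumerate}
\end{lem}
\begin{proof}
After conjugating by the adjoint torus we may assume that $f$ is defined over $\bZ$.

(1) Let $\widetilde\Sigma\subset\Sigma\times G/B^-$ be the scheme of pairs $(\eta,gB^-)$ such that $\eta$ kills $\Ad_g\fu^-$. It is proper over $\Sigma$. At a geometric point write $g=uw$ with $u\in U$ and $w\in W$. Then $u^{-1}\eta\in\Sigma$ kills $\Ad_w\fu^-$. So this space contains no simple root vector, and $w=1$. Thus $\widetilde\Sigma$ lies over the open cell, and it is identified with $U\times\ft^*$. Being affine, it is finite over $\Sigma$. A finite morphism between affine spaces of the same dimension over $\bZ$ is flat and surjective.

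(2) Let $X=\sum c_\alpha E_\alpha$ lie in the kernel, and put $u(s)=\prod x_\alpha(sc_\alpha)$. The coefficient of $s^n$ in $u(s)f$ is supported on $\fg(1-nj)$. It vanishes for $n=1$ by assumption, and for $n\ge2$ because $1-nj\le-h$. So $u(s)$ fixes $f$ for all $s$. By (1) the stabilizer of $f$ in $U$ is finite, hence $X=0$.

(3) Uniqueness follows from the case of $R\otimes\bQ$. Uniqueness also holds over every flat $R$-algebra. By descent we may therefore prove existence after a faithfully flat extension, and by (1) assume $\eta=u_1(f+\lambda)$. If $\eta'=g\eta$, then $(\eta',gu_1B^-)\in\widetilde\Sigma(R)$. So $gu_1=u_2b$ with $u_2\in U(R)$ and $b\in B^-(R)$, and $b(f+\lambda)=f+\lambda'$ for some $\lambda'\in\ft^*(R)$. Restricting to $\fb^-$ gives $\lambda'=\lambda$. Take $u=u_2u_1^{-1}$.
\end{proof}

\subsection{The level group and the character}
Put
\[
d=\lfloor h/2\rfloor+1,\qquad e=\lceil h/2\rceil+1,\qquad N=U_{\ge d}I(e),\qquad \fn=\fu_{\ge d}+\fI(e).
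\]
Then $d+e=h+2$, $2d>h$ and $2\le d\le e\le h$. The group $N$ is normal in $I(1)$, and $N/I(h+2)$ is commutative. Root and torus coordinates identify $N/I(h+2)$ with $\fn/\fI(h+2)$ over $\bZ$. This identification is $I(1)$-equivariant, because over $\bQ$ it is the logarithm.

Let $\Xi$ be the $\bZ$-scheme of linear forms $\xi$ on $\fI(d)/\fI(h+2)$ that vanish on $\fu_{\ge d}$ and have generic restriction $\phi=\xi|_{\fg_{h+1}}$. It is open in an affine space. Each $\xi$ gives a homomorphism $N\to\Ga$, whose kernel we call $N_\xi$.

Let $\eta$ be any form on $\fI(d)/\fI(h+2)$ extending $\phi$. Let $y\in I(j)$ have image $\bar y\in\fg_j$, where $1\le j<e$. Then
\begin{equation}\label{e:lead}
y\eta-\eta\ \text{ vanishes on }\fI(h+2-j)\text{ and equals }-\phi([\bar y,\cdot\,])\text{ on }\fg_{h+1-j}.
\end{equation}
The group $I(e)$ acts trivially on such forms.

\begin{prop}\label{p:J}
There is a closed subgroup scheme $J_0\subset I(1)\times\Xi$ that contains $I(e)$, fixes $\xi$, and has the following properties.
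\begin{enumerate}
\item $J_0/I(e)$ is smooth over $\Xi$ with connected fibres. In characteristic zero, $J_0$ is the stabilizer of $\xi$.
\item At any geometric point of $\Xi$, and for $1\le j<e$, let $\fz_j$ be the image of $J_0\cap I(j)$ in $\fg_j$. The pairing $\phi([\,\cdot,\cdot\,])$ gives an exact sequence
\[
0\to\fg(j)\oplus\fz_j\to\fg_j\to\fg(h+1-j)^*\to0 .
\]
The subspace $\fz_j$ depends only on $\phi$, and $\fz_j(\dot\omega\phi)=\Ad_{\dot\omega}\fz_j(\phi)$.
\item Put $J=NJ_0$. Then $\bJ=J/N_\xi$ is a smooth affine commutative group scheme over $\Xi$ with connected unipotent fibres. It contains $N/N_\xi=\Ga$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $I(1)/I(e)=(U/U_{\ge e})\ltimes K$, where $K$ is the image of $G_1$. An element $y\in K$ has coordinates $y_j\in t\fg(j-h)$ for $1\le j<e$. Define
\[
Y=\{(y,\xi)\in K\times\Xi:\ y\xi\text{ vanishes on }\fu_{\ge d}\}.
\]
By \eqref{e:lead}, the equation on $\fg(h+1-j)$ has the form
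\[
\phi([y_j,\cdot\,])=P_j(\xi,y_1,\dots,y_{j-1}),\qquad P_j(\xi,0,\dots,0)=0 .
\]
Here $h+1-j\ge d>h/2$. Apply Lemma~\ref{l:kostant}(2) to the form $f(X)=\phi(tX)$ on $\fg(1)$. It shows that $t\fg(j-h)\to\fg(h+1-j)^*$ is surjective at every point of $\Xi$. Let $\fk_j$ be its kernel. Then $Y\to\Xi$ is a tower of torsors under the vector bundles $\fk_j$. In particular $R=\cO(Y)$ is torsion-free.

Put $t=\varpi^h$ and conjugate by $\crho(\varpi)$. This embeds $\fg_j$ in $\varpi^j\fg$, and $(I(1)/I(e))(R)$ in $G(R[\varpi]/\varpi^e)$. A form $\eta$ on $\fI(d)/\fI(h+2)$ has components $\eta_j\in\fg^*$, supported in heights congruent to $j$ modulo $h$. Set
\[
\eta(\varpi)=\sum_{j=d}^{h+1}\varpi^{h+1-j}\eta_j\in\fg^*(R[\varpi]/\varpi^e).
\]
The map $\eta\mapsto\eta(\varpi)$ is injective and equivariant. If $\eta$ extends $\phi$ and kills $\fu_{\ge d}$, then $\eta(\varpi)\in\Sigma$. So Lemma~\ref{l:kostant}(3), applied over $R[\varpi]/\varpi^e$ to the universal point of $Y$, gives a unique $u(\varpi)\in U(R[\varpi]/\varpi^e)$ carrying $(y\xi)(\varpi)$ to $\xi(\varpi)$.

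Over the torsion-free ring $R[\zeta]/(\zeta^h-1)$, both of these forms satisfy $\eta(\zeta\varpi)=\zeta\,\crho(\zeta)\eta(\varpi)$. By uniqueness, $u(\zeta\varpi)=\Ad_{\crho(\zeta)}u(\varpi)$. As $e\le h$, the $\alpha$-coordinate of $u(\varpi)$ therefore lies in $R\varpi^{\Ht(\alpha)}$. This means that $u(\varpi)$ comes from a morphism $u\colon Y\to U/U_{\ge e}$ with $u(y)y\xi=\xi$.

Let $J_0/I(e)$ be the graph $\{u(y)y\}$. It is a closed subscheme isomorphic to $Y$. In characteristic zero it is the whole stabilizer: if $uy$ fixes $\xi$, then $y\xi=u^{-1}\xi$ kills $\fu_{\ge d}$, and $u=u(y)$ by uniqueness. As it is smooth over $\Xi$ and a subgroup over $\Xi_\bQ$, it is a subgroup scheme.

(2) The subscheme $Y_j\subset Y$ on which $y_1=\dots=y_{j-1}=0$ is a tower of affine bundles over $\fk_j$. Take $y\in Y_j$ in characteristic zero. By \eqref{e:lead} and the injectivity of \eqref{e:inj}, we have $u(y)\in U_{\ge j}$, and its image $u_j\in\fg(j)$ is the unique solution of
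\[
\phi([u_j+y_j,\fg_{h+1-j}])=0.
\]
So $u_j$ depends only on $(\phi,y_j)$ and is linear in $y_j$. Since $Y_j$ is flat over $\bZ$, the inclusion $u(y)\in U_{\ge j}$ and these two properties hold on all of $Y_j$. Hence $\fz_j$ is the graph of a map of vector bundles $\fk_j\to\fg(j)$. The exact sequence follows, because $[\fg(j),\fg(h+1-j)]=0$.

In characteristic zero $\fz_j$ is the left kernel of the pairing on $\fg_j\times\fg_{h+1-j}$, which is equivariant under $\dot\omega$. Two subbundles over a flat $\bZ$-scheme that agree over $\bQ$ are equal.

(3) We have $J/N\cong Y$, so it remains to show $[J,J]\subset N_\xi$. By smoothness it suffices to check this on Lie algebras in characteristic zero. View $\xi(\varpi)$ as a polynomial. Its constant term is a cyclic element, hence regular semisimple \cite{Ko59}. So its centralizer in $\fg[\![\varpi]\!]$ is abelian and maps onto the centralizer modulo $\varpi^e$. Taking $\mu_h$-invariants gives an abelian subalgebra $\fs\subset\fI(1)$ that fixes $\xi$ and satisfies $\Lie\,J=\fs+\fn$. Finally, $[\fs,\fn]$ and $[\fn,\fn]$ lie in $\fn\cap\ker\xi$.
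\end{proof}

\begin{defe}\label{d:datum}
An \emph{Airy automorphic datum} over $k$ is a pair $(J,\chi)$, where $J$ is the above group at a point $\xi\in\Xi(k)$, and $\chi\colon\bJ(k)\to\Ql^\times$ is a character whose restriction $\psi$ to $\Ga(k)$ is nontrivial.
\end{defe}

Since $\bJ$ is commutative, every $\psi$ extends to such a $\chi$. The Lang isogeny of $\bJ$ turns $\chi$ into a multiplicative local system $\cL_\chi$, which we also pull back to $J$.

\begin{rem}\label{r:compare}
Let $p>h$, and let $\xi$ be $\phi$ extended by zero. Then $\phi$ is regular semisimple, so its centralizer in $\fg_j$ meets $\fg(j)$ trivially. By (2) this centralizer equals $\fz_j$. Hence $J_0=S(1)I(e)$, where $S$ is the Coxeter torus, and we recover the data of \cite{JKY}.

In general $J_0$ is smaller than the stabilizer of $\xi$. For $G_2$ the map \eqref{e:inj} with $j=3$ is twice an isomorphism. So for $p=2$ the root group of height $3$ fixes $\xi$, although it does not lie in $J$.
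\end{rem}

\section{Rigidity of the Airy automorphic datum}\label{s:rigidity}
We have $\Bun=L^-G\backslash LG/I(h+2)$. The component indexed by $\omega$ contains the open stratum
\[
\Bun^\circ_\omega=L^-G\backslash L^-G\,\dot\omega I(1)/I(h+2)=U'\backslash I(1)/I(h+2),\qquad U'=\dot\omega^{-1}U\dot\omega .
\]
For $\omega=0$ this is the locus where the underlying bundle is trivial. A geometric point is \emph{relevant} if $\cL_\chi$ is trivial on the neutral component of its stabilizer in $J$.

\begin{thm}\label{t:rigid}
Each component of $\Bun_{\kb}$ contains exactly one relevant $J$-orbit $O_\omega$. It lies in $\Bun_\omega^\circ$ and has connected stabilizers.

The orbit $O_0$ is that of $1$, whose stabilizer is $U_{\ge d}$. Over any algebraically closed field, the stabilizer of a point of the neutral component outside $O_0$ contains a subgroup of $N$ that $\xi$ maps isomorphically onto $\Ga$.
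\end{thm}

\subsection{Part (i): reduction to the open strata}
By the Birkhoff decomposition, each point is represented by $t^\mu g$ with $\mu\in X_*(T)$ and $g\in I(1)$. If $\langle\alpha,\mu\rangle<0$ for some $\alpha\in\Delta$, its stabilizer contains $g^{-1}x_\alpha(t\Ga)g$. If $\langle\theta,\mu\rangle\ge2$, it contains $g^{-1}x_{-\theta}(t^2\Ga)g$. In both cases $\phi$ maps this subgroup of $I(h+1)$ isomorphically onto $\Ga$. The remaining $\mu$ are the dominant minuscule ones, and they give the strata $\Bun^\circ_\omega$.

\subsection{Part (ii): successive approximation}
Fix $\omega$ and put $\fu'_j=\Ad_{\dot\omega}^{-1}\fg(j)\subset\fg_j$. Define $\fu'_{\ge j}$ and $U'_{\ge j}$ in the same way. Proposition~\ref{p:J}(2), applied to $\dot\omega\phi$, gives exact sequences
\begin{equation}\label{e:exact}
0\to\fu'_j\oplus\fz_j\to\fg_j\to(\fu'_{h+1-j})^*\to0\qquad(1\le j<e).
\end{equation}
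For $c\in\{d,e\}$ let $X_c$ be the set of $g\in I(1)$ such that $g\xi$ kills $\fu'_{\ge c}$. We claim that
\begin{equation}\label{e:coset}
X_c=U'g_0\,J_0\,I(h+2-c)\quad\text{for some }g_0 .
\end{equation}
By \eqref{e:lead} and the surjectivity in \eqref{e:exact}, we can solve the equations on $\fu'_{h-1},\dots,\fu'_c$ one after another. So $X_c$ contains some $g_0$, and hence contains its double coset.

Conversely, let $g=yg_0\in X_c$ with $y\in I(j)$ and $j<h+2-c$. By \eqref{e:lead} and \eqref{e:exact}, $\bar y\in\fu'_j\oplus\fz_j$. Multiplying $g$ by $U'$ on the left and by $J_0$ on the right, we can arrange that $y\in I(j+1)$. Induction gives \eqref{e:coset}.

Since $\fu'_j\cap\fz_j=0$ for $j<d$, looking at leading terms also gives
\begin{equation}\label{e:stab}
U'\cap gJg^{-1}\subset U'_{\ge d}\qquad(g\in I(1)).
\end{equation}

\subsection{Part (iii): even $h$, or the neutral component}
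Here $U'_{\ge d}\subset N$. By \eqref{e:stab}, the stabilizer of $g$ is $g^{-1}U'_{\ge d}g$. On this vector group $\xi$ is the linear form $(g\xi)|_{\fu'_{\ge d}}$. So the relevant locus is $X_d=U'g_0J$. For $\omega=0$ we may take $g_0=1$. This proves the theorem in these cases, including its last assertion.

\subsection{Part (iv): odd $h$}
Now $e=d+1$ and $2d=h+1$. Since $U'_{\ge e}\subset N$, relevant points lie in $X_e$. So they are represented by $yg_0$ with $y\in I(d)$, for a fixed $g_0\in X_e$.

The group $J\cap I(d)$ is the preimage of $L=\fg(d)\oplus\fz_d\subset\fg_d$, and is therefore normal in $I(1)$. By \eqref{e:stab}, the stabilizer of $yg_0$ is conjugate to the preimage of $\fu'_d\cap L$ in $U'_{\ge d}$. This group is connected. On it, $\cL_\chi$ descends to the Artin--Schreier sheaf of the linear form
\[
X\mapsto\lambda(X)+\phi([X,\bar y])\qquad(X\in\fu'_d\cap L),
\]
where $\lambda$ does not depend on $y$.

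Consider the alternating form $\phi([\,\cdot,\cdot\,])$ on $\fg_d$. Its radical contains $\fz_d$, because $J_0$ fixes $\xi$. Hence $L^\perp=L$ and $(\fu'_d)^\perp=\fu'_d\oplus\fz_d$ by \eqref{e:exact}. The image of $L$ in $(\fu'_d)^*$ is thus the annihilator of $\fu'_d\cap L$. It follows that $\fg_d\to(\fu'_d\cap L)^*$ is surjective with kernel $\fu'_d+L$. The relevant $\bar y$ therefore form one coset of $\fu'_d+L$, and so one orbit. This completes the proof of Theorem~\ref{t:rigid}.\qed

\section{A vanishing theorem for Hecke operators}\label{s:vanishing}
Let $V$ be as in Theorem~\ref{t:swan}. It is a self-dual representation of the adjoint group of $\hG$. Let $\ic_V$ be the spherical function whose Satake transform is the character of $V$, and let $T_{V,x}$ be the corresponding Hecke operator at $x$. In this section we work with $k$-points.

\begin{prop}\label{p:vanish}
Let $\varphi$ be a function on $G(k[z])\backslash G(F)$ that transforms under $I(h+1)$ by a generic character $\psi\circ\phi$. Then $\sum_{x\in k}(T_{V,x}\varphi)(g)=0$ for all $g\in I(1)$.
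\end{prop}
\begin{proof}
\emph{Step 1: summing over $x$.}
Let $\cG=G(k[t])\cap G_1$. This is the open cell of the affine Grassmannian at $z=0$, consisting of the modifications of the trivial bundle that are again trivial. By Part (i) of Section~\ref{s:rigidity}, $\varphi$ vanishes on the other modifications. Hence
\[
(T_{V,x}\varphi)(g)=\sum_{\gamma\in\cG}\ic_V(\gamma)\,\varphi\Big(\gamma\Big(\frac{t}{1-xt}\Big)g\Big).
\]
Let $\gamma'(0)\in\fg$ be the linear term of $\gamma$, and let $c(\gamma)$ be its $E_{-\theta}$-coefficient. Modulo $t^3$ we have $\gamma(t/(1-xt))\equiv\gamma(t)(1+xt^2\gamma'(0))$. The second factor multiplies $\varphi$ by $\psi(x\,c(\gamma)\,\phi(t^2E_{-\theta}))$. Summing over $x$, we are left to prove
\begin{equation}\label{e:sum}
\sum_{\gamma\in\cG,\ c(\gamma)=0}\ic_V(\gamma)\,\varphi(\gamma g)=0 .
\end{equation}

\emph{Step 2: loops in $U$.}
The elements of $\cG\cap U(k[t])$ lie in $I(h+1)$ and represent $U(k(\!(z)\!))/U(k[\![z]\!])$. Their contribution to \eqref{e:sum} is $\varphi(g)\int_{U(k(\!(z)\!))}\ic_V(u)\Psi(u)\,du$, where $\Psi$ is a nondegenerate character of conductor zero. By the Casselman--Shalika formula, in the form of \cite[\S5]{FGKV}, this integral equals $\dim V^{\hG}=0$.

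\emph{Step 3: leading terms of the other loops.}
Let $\gamma\in\cG$ lie in the support of $\ic_V$ and outside $U(k[t])$. In the decomposition $U^-TU$ over $k[\![t]\!]$, its first component $\prod_{\alpha>0}x_{-\alpha}(\sum_{n\ge1}c_{\alpha,n}t^n)$ is nontrivial. Put
\[
m=\max\{\Ht(\alpha)/n: c_{\alpha,n}\ne0\},\qquad y=\prod_{\Ht(\alpha)=nm}x_{-\alpha}(c_{\alpha,n}t^n)\ne1 .
\]
We claim that $y=x_{-\beta}(ct)$ for a single root $\beta$, of height $m$.

Write $m=a/b$. Then $y$ is the limit of $\Ad_{\crho(s^b)}\gamma(s^at)$ as $s\to0$. So $y$ lies in every Schubert variety containing $\gamma$. Its relative position at $z=0$ is thus a nonzero weight of $V$, that is, a coroot of $G$.

On the other hand $y=z^{\crho/m}y(1)z^{-\crho/m}$, and conjugation by $z^{\crho/m}$ carries $B(k)$ into $G(k[\![z^{1/a}]\!])$. If $y(1)\in BwB$, the relative position of $y$ is therefore conjugate to $(\crho-w\crho)/m$. Hence $w\crho=\crho-m\beta^\vee$ for a positive root $\beta$. Comparing lengths gives $m=\langle\beta,\crho\rangle=\Ht(\beta)$, and then $w=s_\beta$.

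Now $y(1)$ lies in the reductive subgroup containing $T$ whose roots are those of height divisible by $m$. The root $\beta$ is simple for this subgroup. In it, the opposite unipotent group meets the Bruhat cell of $s_\beta$ only inside the root group of $-\beta$. This proves the claim.

Note that $c(\gamma)=0$ if and only if $\beta\ne\theta$.

\emph{Step 4: cancellation.}
Fix a positive root $\beta\ne\theta$ of height $m$, and fix $y=x_{-\beta}(ct)$ with $c\ne0$. Give $t^n\fg(i)$ the weight $i+nm$, and let $P(j)\subset G(F)$ be the Moy--Prasad subgroup of weight at least $j$. The loops with leading term $y$ form the set $X=\cG\cap yP(1)$. It suffices to show that $X$ contributes zero to \eqref{e:sum}.

Choose $\alpha\in\Delta$ such that $\alpha+\beta$ is a root. Let $\delta=\alpha+n\beta$, with $n\ge1$, be the last root in the $\beta$-string through $\alpha$. For $s\in k$ put
\[
v_s=x_\delta(sz^{n-1})\in U(k[z])\cap P(m+1).
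\]
For $\gamma\in X$ we can factor $\gamma^{-1}v_s\gamma=p_+p_-$, with $p_+\in P(m+1)\cap G_1$ and $p_-\in P(m+1)\cap U(k[z])$. Then $\gamma p_+=v_s\gamma p_-^{-1}$ lies in $X$, and it is the translate of $\gamma$ by $v_s$ in the affine Grassmannian. So $\gamma\mapsto\gamma p_+$ is a permutation of $X$ that preserves $\ic_V$.

The linear term of $p_+$ lies in $\fu$, so $p_+\in I(h+1)$. The vector $t^2E_{-\theta}$ has weight $2m+1-h<m+1$, so it does not occur in $p_+$. Thus $\phi(p_+)$ is read off from the coefficient of $t$ in the image of $\gamma^{-1}v_s\gamma$ in $P(m+1)/P(m+2)$. This image is
\[
s\,\Ad_y^{-1}(z^{n-1}E_\delta)=s\sum_{i\ge0}\pm\, c^it^{i-n+1}E_{\delta-i\beta}.
\]
The Chevalley constants here are $\pm1$, because $\delta+\beta$ is not a root. Hence $\phi(p_+)=s\kappa$, where $\kappa=\pm c^n\phi(tE_\alpha)$ is independent of $\gamma$ and nonzero in every characteristic. The contribution of $X$ is therefore unchanged when multiplied by $\psi(s\kappa)$, for every $s\in k$. So it is zero.
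\end{proof}

\section{Geometric Hecke operators and eigensheaves}\label{s:hecke}

\subsection{Automorphic sheaves}
Equivariant complexes vanish at irrelevant points. By Theorem~\ref{t:rigid}, the orbit $O_\omega$ carries a unique irreducible $(J,\chi)$-equivariant local system, which has rank one. Its $!$- and $*$-extensions agree. After a shift they give the unique irreducible equivariant perverse sheaf $\cA_\omega$ on the component. This proves Theorem~\ref{t:main}(i).

In the same way, an equivariant complex on the product of a variety with this component is the external product of $\cA_\omega$ with a unique complex on the variety. The orbit $O_\omega$ is defined over $k$ by uniqueness, and it has a $k$-point by Lang's theorem. So $\cA_\omega$ descends to a pure perverse sheaf over $k$.

Let $\bT_V$ be the Hecke functor over $\bA^1$ given by the Satake sheaf $\IC_V$, normalized to have weight zero. If $V$ has central character $\nu$, then
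\[
\bT_V(\cA_\omega)=E_{V,\omega}\boxtimes\cA_{\omega+\nu}
\]
for a complex $E_{V,\omega}$ on $\bA^1$. If $V'$ has central character $\nu'$, composing Hecke functors gives associative isomorphisms
\begin{equation}\label{e:monoidal}
E_{V\otimes V',\omega}\cong E_{V,\omega+\nu'}\otimes E_{V',\omega}.
\end{equation}

\begin{lem}\label{l:lisse}
Each $E_{V,\omega}$ is a pure local system in degree zero. If $\nu=0$, its weight is zero.
\end{lem}
\begin{proof}
By \eqref{e:monoidal}, $E_{V,\omega}$ is dualizable with dual $E_{V^*,\omega+\nu}$. So its cohomology sheaves are lisse.

We now use the affineness argument of \cite[\S4]{HNY}. In the neutral component, the trivial bundles $\mathcal P$ are those with $H^*(\bP^1,\ad(\mathcal P)(-1))=0$. So $\Bun^\circ_0$ is the nonvanishing locus of a section of a determinant line bundle, and this bundle is ample on Schubert varieties. Hence the part of a bounded Hecke correspondence lying over $\Bun^\circ_0$ is affine over $\Bun$ via the other projection. Translation by $\dot\omega$ gives the same for $\Bun_\omega^\circ$.

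By Artin's theorem the stalks of $E_{V,\omega}$ lie in degrees $\ge0$. The same holds for the dual, so they lie in degree zero. Finally, Hecke functors preserve purity and weights \cite{Weil2}.
\end{proof}

Put $H=\hG_{\ad}$ and $\fh=\Lie\,H$. For $V\in\Rep(H)$ write $E_V=E_{V,0}$.

\begin{cor}\label{c:acyclic}
If $V$ is as in Theorem~\ref{t:swan}, then $H^*_c(\bA^1_{\kb},E_V)=0$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{p:vanish} to the trace function of $\cA_0$ over each finite extension of $k$. By the trace formula, $H^1_c$ and $H^2_c$ have the same Frobenius eigenvalues. The first has weights $\le1$ and the second has weight $2$, so both vanish.
\end{proof}

\subsection{Monoidal functors}
Let $\pi=\pi_1(\bA^1_{\kb},0)$, and identify local systems with their stalks at $0$. Then $V\mapsto E_V$ is a monoidal functor from $\Rep(H)$ to semisimple representations of $\pi$. Let $\sR_{V,V'}$ be the automorphism of $E_V\otimes E_{V'}$ obtained by applying $E$ to the symmetry $V\otimes V'\to V'\otimes V$ and then exchanging the factors back. The functor is symmetric exactly when $\sR=1$.

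The symmetry of the Satake category comes from fusion, so it extends over $\bA^1\times\bA^1$. Hence $\sR_{V,V'}$ commutes with $\pi\times\pi$. The next lemma is a variant of the analysis in \cite[Appendix A]{JY}. Its proof uses the algebra that Ulbrich \cite{Ulbrich} attaches to a monoidal functor.

\begin{lem}\label{l:formal}
There is a homomorphism $\sigma\colon\pi\to H$ such that each representation $V_\sigma$ is a direct sum of irreducible constituents of $E_V$. If $\sigma$ has trivial centralizer, then $\sR=1$.
\end{lem}
\begin{proof}
Let $\cB=\bigoplus_VV^*\otimes E_V$, summed over the irreducible $V$. There are tautological elements $u_V\in\Hom(E_V,V)\otimes\cB$, natural in $V$. The rule $u_{V\otimes V'}=u_V^1u_{V'}^2$, where superscripts indicate tensor factors, makes $\cB$ an associative algebra. Evaluation and coevaluation show that the transpose of $u_{V^*}$ is inverse to $u_V$. The group $H$ acts on the algebra $\cB$, with $\cB^H=\Ql$. Naturality under the symmetry gives
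\begin{equation}\label{e:RTT}
u_V^1u_{V'}^2=u_{V'}^2u_V^1\,\sR_{V,V'} .
\end{equation}

For $\tau\in\pi$ put $g_V(\tau)=u_V\tau u_V^{-1}$. Conjugate $\tau\otimes1$ by both sides of \eqref{e:RTT}. Since $\sR$ commutes with $\tau\otimes1$, we find that $g_V(\tau)^1$ commutes with $u^2_{V'}$. So the entries of $g_V(\tau)$ lie in the centre $Z$ of $\cB$. It follows that $g_{V\otimes V'}=g_V\otimes g_{V'}$, and we obtain a homomorphism $g\colon\pi\to H(Z)$.

Let $M$ be a simple $\cB$-module. As $\cB$ has countable dimension, $Z$ acts on $M$ by a character $\zeta$. Put $\sigma=\zeta\circ g$. Then $u_V\colon E_V\otimes M\to V_\sigma\otimes M$ is an isomorphism of representations of $\pi$. This proves the first assertion.

Suppose that $\sigma$ has trivial centralizer. Its image is a compact $\ell$-adic Lie group with reductive Zariski closure. Choose topological generators $\sigma(\tau_1),\dots,\sigma(\tau_n)$. The conjugation orbit of this tuple in $H^n$ is free, and it is closed by \cite{Richardson}. The elements $g(\tau_i)$ and the $H$-orbit of $\zeta$ define equivariant algebra maps $\cO(H^n)\to Z\to\cO(H)$, and the composite is therefore surjective.

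The kernel of $Z\to\cO(H)$ is $H$-stable and kills $M$. If it were nonzero, it would contain $V^*\otimes v$ for some irreducible $V$ and some $0\ne v\in E_V$. Then $u_V$ would kill $v\otimes M$, which is impossible. So $Z=\cO(H)$. An equivariant $\cO(H)$-module is generated by its invariants, hence $\cB=Z$. Now \eqref{e:RTT} gives $\sR=1$.
\end{proof}

\subsection{The commutativity constraint}

\begin{prop}\label{p:sym}
For every Airy automorphic datum we have $\sR=1$.
\end{prop}

Over $\bQ$ the logarithm identifies $\bJ$ with a vector bundle on $\Xi$. The same therefore holds modulo all large primes. In Steps 1 and 3 below, $p$ is sufficiently large in terms of $G$ and $\ell$.

\subsubsection*{Step 1: a homogeneous datum in large characteristic}
Let $\xi$ take the value $1$ on the root vectors of $\fg_{h+1}$ and vanish in lower degrees. The action $s\cdot\gamma(t)=\Ad_{\crho(s)}\gamma(s^ht)$ of $\Gm$ preserves $U$, $J$ and $N_\xi$. Let $\lambda\colon\bJ\to\Ga$ be the projection onto the part of weight $h+1$, and take $\chi=\psi\circ\lambda$.

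The stalk of $E_\fh$ at $x$ is $R\Gamma_c(\Gamma_x,\IC_\fh\otimes\lambda^*\cL_\psi)$. Here $\Gamma_x$ is the space of modifications of the trivial bundle at $x$ that land in $O_0$. The element $s$ carries $\Gamma_1$ to $\Gamma_{s^h}$ and multiplies $\lambda$ by $s^{h+1}$. So on $\Gm$, the pullback of $E_\fh$ by $s\mapsto s^h$ is, up to shift, the pullback by $s\mapsto s^{h+1}$ of the Fourier transform of $C=\lambda_!(\IC_\fh|_{\Gamma_1})$.

The complex $C$ is defined over a localization of $\bZ$ that is independent of $p$. By Abhyankar's lemma its cohomology sheaves are tame for large $p$. By stationary phase \cite[\S\S2.3--2.4]{Laumon}, its Fourier transform has slopes $\le1$ at $\infty$. Hence the slopes of $E_\fh$ are at most $1+1/h$.

Let $\sigma$ be as in Lemma~\ref{l:formal}. Then $\fh_\sigma$ has slopes at most $1+1/h$, and by Corollary~\ref{c:acyclic} it has no compactly supported cohomology. So its Swan conductor is $\dim\fh=rh(1+1/h)$.

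We may assume $p\nmid|W|$. Then a finite $p$-subgroup of $H$ lies in a maximal torus and has connected centralizer \cite[II, \S\S4--5]{SS}. So wild inertia maps into a maximal torus $\widehat T$. There are $rh$ roots, so each root line has slope exactly $1+1/h$. In particular the centralizer of wild inertia is $\widehat T$.

If $a\ne1$ centralizes $\sigma$, then $a\in\widehat T$. So $(1-\Ad_a)\fh$ is a nonzero direct summand of $\fh_\sigma$ with all slopes $1+1/h$. Its Euler characteristic is nonzero, which is a contradiction. By Lemma~\ref{l:formal}, $\sR=1$ for this datum.

\subsubsection*{Step 2: a universal form of the functor}
Artin--Schreier sheaves do not exist over $\bZ$. As in the theory of exponential Hodge structures \cite{KS}, we work on $\bJ$ itself and choose a character only at the end. We use the Satake functor over $\bZ[1/\ell]$, that is, the $\ell$-adic realization of \cite{RS,CHS}. It is a monoidal functor $V\mapsto\IC_V$ with values in universally locally acyclic, relatively perverse sheaves, and on each fibre it gives the usual Satake functor.

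Let $S$ be a $\Xi$-scheme of finite type over $\bZ[1/\ell]$. Let $\cE_S$ be the category of constructible complexes on $\bJ_S$ whose $!$-image on $\bJ_S/\Ga$ is zero. It is symmetric monoidal under $!$-convolution. Its unit is $\mathbf 1=Rj_*\Ql(1)[1]$, where $j\colon\Gm\to\Ga\subset\bJ$. Indeed, $\mathbf 1$ is the fibre of the natural map from the delta sheaf at the origin to the constant complex $\Ql(1)[2]$ on $\Ga$.

Let $\cD_S$ be the category of complexes on the product of the neutral component of $\Bun_S$ with $\bJ_S$ that are equivariant for the diagonal action of $J$ and have zero $!$-image modulo $\Ga$. By the last assertion of Theorem~\ref{t:rigid}, such a complex is $\Ga$-equivariant over each geometric point outside $O_0$. So it vanishes there. The stabilizer of $1\in O_0$ is the vector group $U_{\ge d}$, which acts trivially on $\bJ$. Therefore restriction to $\{1\}\times\bJ_S$ is an equivalence $\cD_S\cong\cE_S$.

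This equivalence and the Hecke functors at $z=0$ commute with convolution by $\cE_S$. So for $V\in\Rep(H)$ the Hecke functor is convolution with an object $\cF_V\in\cE_S$, and $V\mapsto\cF_V$ is monoidal. As before we get automorphisms $\widetilde\sR_{V,V'}$ of $\cF_V*\cF_{V'}$. All of this commutes with base change in $S$.

At a point over a finite field, integration against $\cL_\chi$ commutes with Hecke functors. Hence the symmetric monoidal functor $R\Gamma_c(\bJ_{\kb},-\otimes\cL_\chi)$ sends $\cF_V$ to $E_V$ and $\widetilde\sR$ to $\sR$.

\subsubsection*{Step 3: all data in large characteristic}
Take $S=\Xi_{\bF_p}$. The Fourier transform of $\cF_V$, taken without shift, is extended by zero from the open set
\[
\widetilde\Xi=\{(\xi,\lambda)\in\bJ_S^*:\ \lambda|_{\Ga}\ne0\}.
\]
On $\widetilde\Xi$ it is dualizable, and its stalks lie in degree zero by Lemma~\ref{l:lisse}. So it is a local system. Since $\widetilde\Xi$ is connected, Step 1 shows that $\widetilde\sR=1$ over $S$. Since $\widetilde\Xi$ is the complement of a family of hyperplanes, we also see that $\cF_V$ is perverse on each closed fibre of $\bJ_S\to S$.

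\subsubsection*{Step 4: arbitrary characteristic}
Now let $(J,\chi)$ be any datum over any finite field $k$. Choose an open subscheme $S$ of the spectrum of a ring of integers, with $\ell$ invertible, that has a closed point $s$ with residue field $k$ and a point of $\Xi(S)$ lifting $\xi$. We use the perverse $t$-structure on $S$-schemes for which $\Ql[1]$ is perverse on $S$. By Gabber's affine Lefschetz theorem \cite{PS} and duality, the $!$-image under an affine morphism of finite type is left $t$-exact.

The complex $\mathbf 1[1]$ is perverse on $\bJ_S$. The orbit $O_0$ is closed in $\Bun_0^\circ$ and smooth over $S$, say of relative dimension $n$. So the equivalence $\cE_S\cong\cD_S$, followed by restriction to $\Bun_0^\circ$ and the shift $[n]$, is $t$-exact. The affineness used in Lemma~\ref{l:lisse} holds over $S$. It gives
\begin{equation}\label{e:left}
\cF_V[1]\in{}^pD^{\ge0}(\bJ_S)\qquad\text{for all }V\in\Rep(H).
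\end{equation}

Put $\cF=\cF_V*\cF_{V'}\cong\cF_{V\otimes V'}$ and $D=\widetilde\sR_{V,V'}-1$. By Step 3, on almost all closed fibres $\cF$ is perverse and $D$ is zero. By generic base change \cite{SGA}, over a dense open subset of $S$ the perverse cohomology of $\cF$ and the image of $D$ on it commute with restriction to fibres, up to the shift by one. So over such a subset $\cF[1]$ is perverse and $D=0$. After shrinking $S$ around $s$, we may assume that $D$ vanishes over $S\setminus\{s\}$.

Let $i$ be the inclusion of the fibre at $s$. Then $D$ factors as $\cF\to i_*i^!\cF\to\cF$. Therefore $\sR_{V,V'}-1$ factors through $R\Gamma_c(\bJ_{\kb},i^!\cF\otimes\cL_\chi)$. By \eqref{e:left} we have $i^!\cF\in{}^pD^{\ge1}$. As $\bJ_{\kb}$ is affine, this cohomology lies in degrees $\ge1$. But $E_V\otimes E_{V'}$ lies in degree zero. Hence $\sR_{V,V'}=1$, and Proposition~\ref{p:sym} is proved.\qed

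\subsection{Proof of Theorem \ref{t:main}}
It remains to prove (ii) and (iii). Write $V*A$ for the Hecke functor at $0$, acting on direct sums of the $\cA_\omega$. Write $\underline V$ for the vector space underlying $V$. An $\cO(\hG)$-module structure on $A$ is the same as a family of isomorphisms $a_V\colon V*A\to\underline V\otimes A$ that is natural in $V$ and compatible with tensor products \cite{AG}.

By Proposition~\ref{p:sym}, $V\mapsto E_V$ is a fibre functor on $\Rep(H)$. So it is isomorphic to the forgetful functor, and $\cA_0$ is an $\cO(H)$-module. Form the induced module
\[
\cA'=\cO(\hG)*_{\cO(H)}\cA_0 .
\]
Its neutral component is $\cA_0$. If $V\neq0$ has central character $\nu$, then $V*\cA_0\cong\underline V\otimes\cA'_\nu$. Moreover
\[
\End(V*\cA_0)=\Hom(\cA_0,(V^*\otimes V)*\cA_0)
\]
has dimension $(\dim V)^2$. So $\cA'_\nu$ is simple, and $\cA'\cong\cA$.

The isomorphisms $a_V$ now identify each stalk $E_{V,\omega}$ with $\underline V$. We get actions $\sigma_{V,\omega}$ of $\pi$ on $\underline V$. By naturality, the symmetry of $V\otimes V'$ induces the exchange of factors on $\underline V\otimes\underline V'$. It is $\pi\times\pi$-equivariant, so
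\[
\sigma_{V,\omega+\nu'}\boxtimes\sigma_{V',\omega}=\sigma_{V,\omega}\boxtimes\sigma_{V',\omega+\nu}.
\]
Thus $\sigma_{V,\omega}$ does not depend on $\omega$. By \eqref{e:monoidal} these actions come from a homomorphism $\pi\to\hG$, which we call $\Ai$. The $a_V$ extend to isomorphisms $\bT_V(\cA)\cong\Ai_V\boxtimes\cA$.

Their iterates must be compatible with fusion and with permutations. These conditions are equalities between maps of local systems on powers of $\bA^1$. They hold at the origin by the properties of the $a_V$, so they hold everywhere. This proves (ii).

For (iii), let $g_{V,\omega}$ be the Frobenius at $0$ acting on $E_{V,\omega}=\underline V$. On $\Rep(H)$, the $g_{V,0}$ are given by an element of $H$. Lift it to $g\in\hG^{\der}$, and put $c_{V,\omega}=g^{-1}g_{V,\omega}$. Applying \eqref{e:monoidal} with $\omega=0$ and $\nu+\nu'=0$ shows that $c_{V',0}$ is a scalar $c(\nu')$ depending only on $\nu'$. The general case then gives $c_{V,\omega}=c(\omega+\nu)/c(\omega)$.

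After rescaling the Weil structures of the $\cA_\omega$, we thus have $g_{V,\omega}=g$ for all $V$ and $\omega$. The eigenvalues of $g$ are $\ell$-adic units and Weil numbers of weight zero, because this holds for its image in $H$. So $\Ai$ extends continuously to the arithmetic fundamental group. By Lemma~\ref{l:lisse}, each $\Ai_V$ is pure of weight zero.\qed

\subsection{Proof of Theorem \ref{t:swan}}
We have $\Ai_V=E_V$, so $H_c^*(\bA^1_{\kb},\Ai_V)=0$ by Corollary~\ref{c:acyclic}. The Grothendieck--Ogg--Shafarevich formula gives $\Sw_\infty(\Ai_V)=\dim V$. Since $\Ai_V$ is geometrically semisimple, the vanishing of $H^2_c$ implies that of $H^0$. With $j\colon\bA^1\to\bP^1$, the exact sequence
\[
0\to H^0(\bA^1_{\kb},\Ai_V)\to V^{\cI_\infty}\to H^1_c(\bA^1_{\kb},\Ai_V)\to H^1(\bP^1_{\kb},j_*\Ai_V)\to0
\]
shows that $V^{\cI_\infty}$ and $H^1(\bP^1_{\kb},j_*\Ai_V)$ vanish. For $V=\widehat\fg^{\der}$, which has dimension $r(h+1)$, the last vanishing is cohomological rigidity.\qed

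\section{Completeness and the eigenvalue for $\GL_n$}\label{s:gln}

\subsection{Proof of Theorem \ref{t:all}(i)}
Choose a nonzero $\varphi\in\Pi$ that is spherical on $\bA^1$ and transforms under $I(h+1)$ by a generic character $\psi\circ\phi$. It is supported on the open strata. After translating by some $\dot\omega$ and by $I(1)$, which replaces $\phi$ by another generic form, we may assume $\varphi(1)\ne0$.

Decompose $\varphi$ under the abelian group $N(k)/I(h+2)$, and keep a component that is nonzero at $1$. Its character is trivial on $U_{\ge d}(k)$, so it equals $\psi\circ\xi$ for some $\xi\in\Xi(k)$. The group $J(k)$ acts on the corresponding eigenspace through the abelian group $\bJ(k)$. Hence $\Pi$ contains a nonzero $(J,\chi)$-eigenfunction for some Airy automorphic datum.

By Theorem~\ref{t:rigid} and Lang's theorem, the $(J,\chi)$-eigenfunctions on each component are the multiples of the trace function $\varphi_\omega$ of $\cA_\omega$. By Theorem~\ref{t:main}, a Hecke operator of degree $\nu\in\Omega$ sends $\varphi_\omega$ to $\varphi_{\omega+\nu}$ times its eigenvalue for $\Ai$. So the Hecke algebra acts through a graded subalgebra of $\Ql[\Omega]$.

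The central Hecke operators are invertible, and their degrees form a subgroup of finite index. The subalgebra is therefore the group algebra of a subgroup of $\Omega$. Each of its characters extends to $\Omega$, and so is given by an element of $Z\hG$. This element is the required twist.\qed

\subsection{Proof of Theorem \ref{t:all}(ii)}
We use three known facts.
\begin{enumerate}
\item[(a)] The classical Airy sheaves of rank $n$ are exactly the rank $n$ local systems on $\bA^1$ with all slopes $1+1/n$ \cite[\S\S2.3--2.4]{Laumon}. They are irreducible at $\infty$.
\item[(b)] An irreducible representation of $\GL_n(F)$ contains a generic character of $I(n+1)$ if and only if it is supercuspidal with Swan exponent $n+1$ \cite{Carayol,Bushnell}.
\item[(c)] Up to constant twists, cuspidal automorphic representations of $\GL_n$ correspond to irreducible local systems of rank $n$, compatibly with the local correspondence \cite{Lafforgue}.
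\end{enumerate}
By these facts, a classical Airy sheaf corresponds to a representation $\Pi$ as in part (i). So it is a constant twist of some $\Ai_{\St}$.

Conversely, the trace function of $\cA$ is cuspidal. To see this, let $Q$ be a proper parabolic subgroup containing $B$, and write an element of $G(F)$ as $q\dot wg$ with $q\in Q(F)$, $\dot w\in N_G(T)(F)$ and $g\in I(1)$. The roots in $\Delta\cup\{-\theta\}$ sum to zero, so one of them is a root of the unipotent radical of $\dot w^{-1}Q\dot w$. The character $\psi\circ\phi$ is nontrivial on the intersection of that root group with $I(n+1)$. So the constant term along $Q$ vanishes.

Hence $\Ai_{\St}$ has the Satake parameters of a cuspidal representation whose component at $\infty$ contains $\psi\circ\phi$. By (b) and (c), $\Ai_{\St}$ is irreducible at $\infty$ with Swan conductor $n+1$. By (a) it is a classical Airy sheaf.\qed

\end{document}
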